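\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\le{\leqslant} \def\ge{\geqslant}
\def\eps{\varepsilon}
\def\bE{\mathbb E} \def\bP{\mathbb P} \def\bQ{\mathbb Q} \def\bR{\mathbb R}
\def\bT{\mathbb T} \def\bV{\mathbb V} \def\bZ{\mathbb Z}
\def\ba{\mathbf a} \def\bb{\mathbf b} \def\bc{\mathbf c} \def\bm{\mathbf m}
\def\bt{\mathbf t} \def\bu{\mathbf u} \def\bv{\mathbf v}
\def\bx{\mathbf x} \def\by{\mathbf y} \def\bz{\mathbf z}
\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cC{\mathcal C} \def\cE{\mathcal E}
\def\cF{\mathcal F} \def\cG{\mathcal G} \def\cP{\mathcal P} \def\cZ{\mathcal Z}
\def\dd{\,\mathrm d}
\def\ploc{\mathrm{ploc}} \def\maj{\mathrm{maj}}
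\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Random equations in the primes]{A short proof of the local-global principle for random equations in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge d\ge 2$ with $(d,n)\ne(2,2)$. We give a short proof of Holdridge's theorem that almost every form of degree $d$ in $n+1$ variables which satisfies the natural local conditions has a zero with prime coordinates. Our bound for the proportion of exceptions of height at most $A$ is $O((\log A)^{-1/50})$, in place of a negative power of $\log\log A$, and cubic surfaces are now included. We use the circle method on average over the coefficients. The deepest inputs are the Siegel--Walfisz theorem and Minkowski's second theorem.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix integers $n\ge d\ge 2$ and put $N=\binom{n+d}{d}$. For $\bz=(z_0,\dots,z_n)$, let $\nu(\bz)$ be the vector of the $N$ monomials of degree $d$ in $\bz$, so that $f_{\ba}(\bz)=\langle\ba,\nu(\bz)\rangle$ is the form with coefficient vector $\ba$. A hypersurface $V\subset\bP^n$ of degree $d$ over $\bQ$ has an equation $f_{\ba_V}=0$, with $\ba_V\in\bZ^N$ primitive and determined up to sign. Its height is the Euclidean norm $\|\ba_V\|$.

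Write $\cP$ for the set of primes, and $V(\cP)$ for the set of zeros of $f_{\ba_V}$ in $\cP^{n+1}$ whose coordinates are not all equal. Let $\bV_{d,n}^{\ploc}(A)$ be the set of $V$ of height at most $A$ for which $f_{\ba_V}$ has a zero in $\bR_{>0}^{n+1}$ and, for every prime $p$, a zero in $(\bZ_p^{\times})^{n+1}$. We prove the following.

\begin{thm}\label{main}
Let $n\ge d\ge 2$ with $(d,n)\ne(2,2)$. Then, for $A\ge 2$,
\[\frac{\#\{V\in\bV_{d,n}^{\ploc}(A):V(\cP)=\emptyset\}}{\#\bV_{d,n}^{\ploc}(A)}\ll\frac{1}{(\log A)^{1/50}}.\]
\end{thm}

This contains the main theorem of Holdridge \cite[Theorem 1.2]{h2}, which gives the bound $O_\kappa((\log\log A)^{-\kappa})$ for $0<\kappa<(n-2)/(9n+2)$ under the further assumption $(d,n)\ne(3,3)$.

The corresponding question for rational points was raised by Poonen and Voloch \cite{pv}. It was answered by Browning, Le Boudec and Sawin \cite{bbs} for $(d,n)\ne(3,3)$, and recently by Browning and Zanoli \cite{bz} for cubic surfaces. Random diagonal forms were studied with the circle method by Br\"udern and Dietmann \cite{bd}, and in prime variables by Holdridge \cite{h1}. Yeon \cite{y} applied that method to general forms with random coefficients in thin sets. Results on prime zeros of an individual form need many more variables; see Cook and Magyar \cite{cm} and Diao and Yamagishi \cite{dy}.

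The proof in \cite{h2} rests on the lattice point estimates and moment computations of \cite{bbs}, and \cite{bz} also draws on these. To handle primes, \cite{h2} adds Selberg's sieve in lattices, primes in short intervals, and a local density theorem based on the Lang--Weil bound. We need none of these tools, and we quote no result from the three papers. We do borrow ideas from them, which are credited in the outline below. We make no attempt to recover two other conclusions of \cite{h2}, namely that $\bV_{d,n}^{\ploc}(A)$ has a limiting density and that the prime zeros can be taken nearly as small as possible.

From now on $n\ge3$, which is the same as excluding $(d,n)=(2,2)$, and $A$ is large in terms of $d$ and $n$. Put $\cZ=\{\ba\in\bZ^N:\|\ba\|\le A\}$ and
\[L=\log A,\qquad \delta=L^{-1/50},\qquad Q=\lceil L^{8n}\rceil.\]
We look for zeros at two scales $X$, and set
\[X\in\{A^{11/10},A^{6/5}\},\qquad T=\frac{AX^d}{Q},\qquad M=\frac{X^{n+1-d}}{A}\ge A^{1/10}.\]
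Let $\cB=[1/2,1]\times[0,1]^n$, and let $\cF$ be its face $\{1\}\times[0,1]^n$.

\begin{defn}
A vector $\bx\in\cP^{n+1}\cap X\cB$ is \emph{good} if its coordinates exceed $X^{11/12}$ and are not all equal, and if there are $n$ linearly independent linear forms vanishing at $\bx$ whose coefficients are integers of absolute value at most $X^{2/5}$. The set of good vectors is denoted by $\cG$.
\end{defn}

Let $\vartheta(\bx)=\prod_{i=0}^n\log x_i$ and $U_q=(\bZ/q\bZ)^\times$. For $H\ge2$, let $\tau_H$ be the function on $\bT=\bR/\bZ$ given by $\tau_H(\alpha)=\max\{0,1-H|\alpha|\}$ for $|\alpha|\le1/2$. Our major arcs are described by the weight
\[\Psi(\alpha)=\sum_{q\le Q}\sum_{u\in U_q}\tau_T(\alpha-u/q).\]
It is even, and $0\le\Psi\le1$ because $T>2Q^2$ makes the supports of the summands disjoint. Writing $e(t)=\exp(2\pi it)$, we define the real numbers
\[R(\ba;X)=\sum_{\substack{\bx\in\cG\\ f_{\ba}(\bx)=0}}\vartheta(\bx),\qquad
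R^{\maj}(\ba;X)=\sum_{\bx\in\cG}\vartheta(\bx)\int_{\bT}\Psi(\alpha)e(\alpha f_{\ba}(\bx))\dd\alpha.\]
The next two theorems say that these are usually close, and that the second is usually large when the local conditions hold.

\begin{thm}\label{variance}
For both values of $X$,
\[\sum_{\ba\in\cZ}\left(R(\ba;X)-R^{\maj}(\ba;X)\right)^2\ll A^NM^2L^{2-2n}.\]
\end{thm}

\begin{thm}\label{majorlarge}
Let $\cA$ be the set of $\ba\in\cZ$ such that $R^{\maj}(\ba;X)\ge ML^{-n/4}$ for both values of $X$.
\begin{enumerate}
\item[(i)] With $O(\delta A^N)$ exceptions, $\cA$ contains every $\ba\in\cZ$ for which $f_{\ba}$ has a zero in $\cF$ and a zero in $(\bZ_p^\times)^{n+1}$ for every $p$.
\item[(ii)] We have $\#\cA\gg A^N$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorems \ref{variance} and \ref{majorlarge}]
Let $\cA'$ be the set of $\ba\in\cA$ such that $R(\ba;X)>0$ for both values of $X$. Theorem \ref{variance} gives
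\begin{equation}\label{fewlost}\#(\cA\setminus\cA')\ll A^NL^{2-2n+n/2}\le A^NL^{-2}.\end{equation}

Suppose that $V\in\bV_{d,n}^{\ploc}(A)$ and $V(\cP)=\emptyset$. These conditions are preserved by permuting the variables. At the cost of a factor $n+1$, we may therefore assume that $f_{\ba_V}$ has a positive real zero whose largest coordinate is $z_0$, and hence a zero in $\cF$. Since $\ba_V\notin\cA'$, Theorem \ref{majorlarge}(i) and \eqref{fewlost} show that there are $O(\delta A^N)$ such $V$.

It remains to prove that $\#\bV_{d,n}^{\ploc}(A)\gg A^N$. If $\ba\in\cA'$, then $f_{\ba}$ has one prime zero with all coordinates at most $A^{11/10}$, and another with all coordinates greater than $(A^{6/5})^{11/12}=A^{11/10}$. Both are positive, and for each $p$ at least one of them lies in $(\bZ_p^\times)^{n+1}$. So every nonzero $\ba\in\cA'$ defines an element of $\bV_{d,n}^{\ploc}(A)$. By Theorem \ref{majorlarge}(ii) and \eqref{fewlost}, we have $\#\cA'\gg A^N$. Only $O(A^N/G)$ nonzero vectors in $\cZ$ have $\gcd(\ba)>G$. For a large enough constant $G$, there are thus $\gg A^N$ nonzero $\ba\in\cA'$ with $\gcd(\ba)\le G$, and each hypersurface arises from at most $2G$ of them.
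\end{proof}

\section*{Outline of the proof}
The overall plan is that of \cite{bbs,h2}: compare the counting function with a local model in mean square, and show that the model is rarely small.

Theorem \ref{variance} is proved in Section \ref{variancesection}. Two devices there come from recent work. The restriction to good points is due to Zanoli \cite{z}, and the use of products of short linear forms to treat all pairs of good points is from Browning and Zanoli \cite[Lemma 2.1]{bz}. Weighting the coefficients by a summability kernel in the circle method appears in work of Frei and Sofos \cite{fs}; we use Fej\'er's kernel. The main simplification comes from the choice of model. The difference $R-R^{\maj}$ is a single integral against $1-\Psi$, so its mean square is controlled by an upper bound for the area of a subset of $\bT^2$. This replaces the three asymptotic formulae with cancelling main terms in \cite{bbs,h2,bz}. Moreover, the saving $Q^{-1/2}$ absorbs the logarithms lost by ignoring the sparsity of the primes, so no sieve is needed.

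Section \ref{majorsection} contains the proof of Theorem \ref{majorlarge}. The Siegel--Walfisz theorem expresses $R^{\maj}$ in terms of a singular series and a singular integral. The series is compared in mean square with a product of local densities, which is a standard step, and the product is bounded below by the negative moment argument of \cite[Section 5]{bbs}. For the integral, the intermediate value theorem takes the place of the analysis of gradients and boundary zeros in \cite[Section 4.2]{h2}.

\section*{Notation}
Implied constants may depend on $d$ and $n$. The maximum norm of a vector is written $|\bv|$, Lebesgue measure is written $\vol$, and $\varphi$ is Euler's function. The letters $p$ and $p'$ denote primes, and $v_p$ is the $p$-adic valuation.

Let $K(t)=(\sin(\pi t)/(\pi t))^2$. Then $0\le K\le1$, the derivative $K'$ is bounded, and $K(t)\ge4/\pi^2$ for $|t|\le1/2$. For $H\ge2$ and $m\in\bZ$ we have the Fourier pair
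\begin{equation}\label{fejer}
\int_{\bT}\tau_H(\alpha)e(m\alpha)\dd\alpha=\frac{K(m/H)}{H},\qquad
\sum_{m\in\bZ}\frac{K(m/H)}{H}e(m\alpha)=\tau_H(\alpha).
\end{equation}
The symbols $\Pr$ and $\bE$ refer to a random $\ba\in\bZ^N$ whose coordinates are independent and take the value $m$ with probability $K(m/(2A))/(2A)$. Each element of $\cZ$ has probability $\gg A^{-N}$, so
\begin{equation}\label{majorant}
\sum_{\ba\in\cZ}F(\ba)\ll A^N\,\bE F(\ba)\qquad\text{for every function }F\ge0.
\end{equation}
By \eqref{fejer}, for $\bt\in\bR^N$,
\begin{equation}\label{charfn}
\bE\, e(\langle\ba,\bt\rangle)=\prod_{i=1}^N\tau_{2A}(t_i).
\end{equation}
If $k\le A$ is a positive integer, this vanishes for $\bt\in k^{-1}\bZ^N\setminus\bZ^N$. Hence $\ba$ is exactly uniformly distributed modulo every such $k$.

\section{Good Prime Vectors and the Minor Arcs}\label{variancesection}
This section proves Theorem \ref{variance}. We begin by recording, for use in Section \ref{majorsection}, that few prime vectors have been discarded. We use Minkowski's second theorem \cite[Chapter VIII, Theorem V]{c} in the following form: a subgroup $\Lambda\subset\bZ^n$ of finite index contains linearly independent vectors $\bc_1,\dots,\bc_n$ with $|\bc_1|\cdots|\bc_n|\le[\bZ^n:\Lambda]$.

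\begin{lemma}\label{mostgood}
All but $O(X^{n+11/12})$ of the vectors in $\cP^{n+1}\cap X\cB$ are good.
\end{lemma}
\begin{proof}
There are $O(X^{n+11/12})$ vectors with a coordinate at most $X^{11/12}$ or with all coordinates equal. For the last condition in the definition, put $Y=X^{11/(12n)}$ and
\[\Lambda_{\bx}=\{\bc\in\bZ^n:c_1x_1+\dots+c_nx_n\equiv0\pmod{x_0}\}.\]
Fix a prime $x_0\in[X/2,X]$ and $\bc\in\bZ^n$ with $0<|\bc|\le Y$. Some $c_i$ is invertible modulo $x_0$, so $\bc\in\Lambda_{\bx}$ for $O(X^{n-1})$ choices of $x_1,\dots,x_n$. Thus, with $O(X^nY^n)=O(X^{n+11/12})$ exceptional $\bx$, every nonzero $\bc\in\Lambda_{\bx}$ has $|\bc|>Y$.

The index of $\Lambda_{\bx}$ is at most $X$. For non-exceptional $\bx$, Minkowski's theorem therefore gives $n$ independent vectors $\bc\in\Lambda_{\bx}$ with $|\bc|\le X/Y^{n-1}\le X^{7/18}$, as $n\ge3$. Each extends to an integer vector $(c_0,\bc)$ orthogonal to $\bx$, with $|c_0|\le2n|\bc|$. This suffices, since $7/18<2/5$.
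\end{proof}

A good vector $\bx$ has two distinct prime coordinates, so $\bx$ and $\nu(\bx)$ are primitive. In particular, distinct good vectors $\bx,\by$ are linearly independent. For such a pair, put
\[g=\gcd_{i,j}(x_iy_j-x_jy_i),\qquad D=\max_{i,j}|x_iy_j-x_jy_i|,\qquad h=h(\bx,\by)=\frac{gX^2}{D}.\]
Since $D\le X^2$, we have $h\ge g$. For any $\bx,\by\in\cG$, let $\cE(\bx,\by)$ be the set of $(\alpha,\beta)\in\bT^2$ such that
\[|\alpha\nu(\bx)+\beta\nu(\by)-\bm|\le1/A\qquad\text{for some }\bm\in\bZ^N.\]

\begin{lemma}\label{pairs}
Let $\bx,\by\in\cG$. Then $\vol\cE(\bx,\bx)\ll1/(AX^d)$. If $\bx\ne\by$, then
\[\vol\cE(\bx,\by)\ll\frac{h}{(AX^d)^2},\qquad\text{and}\qquad 1-\Psi(\alpha)\ll\frac hQ\quad\text{for all }(\alpha,\beta)\in\cE(\bx,\by).\]
\end{lemma}
\begin{proof}
We first show, following \cite[Lemma 2.1]{bz}, that the real forms of degree $d$ vanishing at $\bx$ and $\by$ are spanned by those with integer coefficients of size $O(X^{4/5})$. If $\bx\ne\by$, we claim that this space is spanned by the products $\ell\ell'P$, where $\ell,\ell'$ are linear forms with $\ell(\bx)=\ell'(\by)=0$ and $P$ is a form of degree $d-2$. The claim is invariant under linear changes of variables, so we may check it for $\bx=(1,0,\dots,0)$ and $\by=(0,1,0,\dots,0)$. It then holds because every monomial other than $z_0^d$ and $z_1^d$ is divisible by some $z_iz_j$ with $i\ne0$ and $j\ne1$. By linearity, it is enough to take $\ell,\ell'$ from the bases given by the goodness of $\bx,\by$, and to take $P$ a monomial. These products have coefficients $O(X^{4/5})$. If $\bx=\by$, we use in the same way the products $\ell P$ with $P$ of degree $d-1$.

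Now let $(\alpha,\beta)\in\cE(\bx,\by)$. Choose real representatives and write $\alpha\nu(\bx)+\beta\nu(\by)=\bm+\bt$, with $\bm\in\bZ^N$ and $|\bt|\le1/A$. If $f_{\bc}$ is one of our spanning forms, then
\[\langle\bc,\bm\rangle=-\langle\bc,\bt\rangle\ll X^{4/5}/A\le A^{-1/25}.\]
The left side is an integer, so it is zero. These $\bc$ span the orthogonal complement of $\{\nu(\bx),\nu(\by)\}$, and so $\bm$ lies in the span of $\nu(\bx)$ and $\nu(\by)$. We may therefore write $(\alpha,\beta)=(\alpha_1,\beta_1)+(\alpha_2,\beta_2)$, where
\begin{equation}\label{split}
\alpha_1\nu(\bx)+\beta_1\nu(\by)\in\bZ^N,\qquad|\alpha_2\nu(\bx)+\beta_2\nu(\by)|\le1/A.
\end{equation}
If $\bx=\by$, this gives $\alpha_1+\beta_1\in\bZ$ and $|\alpha_2+\beta_2|\le1/(Ax_0^d)$. The first assertion follows, as $x_0\ge X/2$.

Suppose that $\bx\ne\by$. The form $z_k^{d-1}(y_jz_i-y_iz_j)$ vanishes at $\by$ and takes the value $x_k^{d-1}(x_iy_j-x_jy_i)$ at $\bx$. As $i,j,k$ vary, these values have greatest common divisor $g$, and one of them has absolute value $x_0^{d-1}D$. Taking inner products of the vectors in \eqref{split} with the coefficient vectors of these forms, we obtain
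\begin{equation}\label{alphas}
g\alpha_1\in\bZ,\qquad|\alpha_2|\le\frac{2X}{Ax_0^{d-1}D}\ll\frac{h}{gAX^d}.
\end{equation}
Since $\nu(\by)$ is primitive, $\alpha_1$ modulo $1$ determines $\beta_1$ modulo $1$. Hence there are at most $g$ possibilities for $(\alpha_1,\beta_1)\in\bT^2$. By \eqref{alphas} and the inequality $|\alpha_2x_0^d+\beta_2y_0^d|\le1/A$, the point $(\alpha_2,\beta_2)$ lies in a fixed parallelogram of area $O(hg^{-1}(AX^d)^{-2})$. This proves the bound for $\vol\cE(\bx,\by)$.

The last assertion is trivial if $g>Q$, because $h\ge g$. If $g\le Q$, then $\alpha_1$ is one of the fractions in the definition of $\Psi$, and $1-\Psi(\alpha)\le T|\alpha_2|\ll h/Q$ by \eqref{alphas}.
\end{proof}

\begin{lemma}\label{hmoment}
We have
\[\sum_{\substack{\bx,\by\in\cG\\ \bx\ne\by}}h(\bx,\by)^{3/2}\ll X^{2n+2}.\]
\end{lemma}
\begin{proof}
As $h$ is symmetric, it is enough to fix an index $j$ and consider the pairs with $x_j>y_j$. Fix also the primes $x_j=p$ and $y_j=p'<p$. The vector
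\[\bv=(py_i-p'x_i)_{i\ne j}\in\bZ^n\]
satisfies $0<|\bv|\le pX$. It determines each $x_i$ modulo $p$, and together with $x_i$ it determines $y_i$. So each $\bv$ arises from at most $(2X/p)^n$ pairs. We can write $\bv=g\bu$ with $\bu\in\bZ^n$. Then $g\le pX/|\bu|$, and $h\le X^2/|\bu|$ because $D\ge|\bv|$. Summing over $g$ and $\bu$, and using $n>5/2$, we find that these pairs contribute
\[\ll\left(\frac Xp\right)^n\sum_{0<|\bu|\le pX}\frac{pX}{|\bu|}\left(\frac{X^2}{|\bu|}\right)^{3/2}
\ll\left(\frac Xp\right)^nX^3(pX)^{n-3/2}=\frac{X^{2n+3/2}}{p^{3/2}}.\]
It remains to note that $\sum_{p'<p\le X}p^{-3/2}\ll X^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variance}]
By orthogonality,
\[R(\ba;X)-R^{\maj}(\ba;X)=\sum_{\bx\in\cG}\vartheta(\bx)\int_{\bT}(1-\Psi(\alpha))e(\langle\ba,\alpha\nu(\bx)\rangle)\dd\alpha.\]
We square this and take expectations. By \eqref{charfn}, the quantity $\bE\,e(\langle\ba,\alpha\nu(\bx)+\beta\nu(\by)\rangle)$ lies in $[0,1]$ and vanishes unless $(\alpha,\beta)\in\cE(\bx,\by)$. Since $\vartheta(\bx)\ll L^{n+1}$ and $0\le\Psi\le1$, it follows that
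\[\bE\left(R(\ba;X)-R^{\maj}(\ba;X)\right)^2\ll L^{2n+2}\sum_{\bx,\by\in\cG}\iint_{\cE(\bx,\by)}(1-\Psi(\alpha))\dd\alpha\dd\beta.\]
Now apply Lemma \ref{pairs}, the inequality $\min\{1,h/Q\}\le(h/Q)^{1/2}$, and Lemma \ref{hmoment}. The right side is
\[\ll L^{2n+2}\left(\frac{X^{n+1}}{AX^d}+\frac{X^{2n+2}}{Q^{1/2}(AX^d)^2}\right)=L^{2n+2}\left(M+\frac{M^2}{Q^{1/2}}\right)\ll M^2L^{2-2n},\]
because $M\ge A^{1/10}$ and $Q\ge L^{8n}$. The theorem follows from \eqref{majorant}.
\end{proof}

\section{A Lower Bound for the Major Arcs}\label{majorsection}
We turn to Theorem \ref{majorlarge}.

\begin{defn}
For $\ba\in\bZ^N$ and $q\ge1$, put
\[S_q(\ba)=\frac1{\varphi(q)^{n+1}}\sum_{u\in U_q}\sum_{\bb\in U_q^{n+1}}e\left(\frac{uf_{\ba}(\bb)}q\right),\qquad\Phi_{\ba}(\bz)=K\left(\frac{Qf_{\ba}(\bz)}A\right).\]
The singular series and the singular integral are
\[\mathfrak S(\ba)=\sum_{q\le Q}S_q(\ba),\qquad\mathfrak J(\ba)=Q\int_{\cB}\Phi_{\ba}(\bz)\dd\bz.\]
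All of these quantities are real and independent of $X$.
\end{defn}

\begin{lemma}\label{majorarcs}
For $\ba\in\cZ$ we have $R^{\maj}(\ba;X)=M\left(\mathfrak S(\ba)\mathfrak J(\ba)+O(1/Q)\right)$.
\end{lemma}
\begin{proof}
By \eqref{fejer},
\begin{equation}\label{expanded}
R^{\maj}(\ba;X)=\frac1T\sum_{q\le Q}\sum_{u\in U_q}\ \sum_{\bx\in\cG}\vartheta(\bx)\,e\left(\frac{uf_{\ba}(\bx)}q\right)\Phi_{\ba}(\bx/X).
\end{equation}
We evaluate the innermost sum with an error $O(X^{n+1}Q^{-4})$. By Lemma \ref{mostgood}, we may extend it to all of $\cP^{n+1}\cap X\cB$. Partition $\cB$ into $Q^{5(n+1)}$ boxes $\cC$ with sides at most $Q^{-5}$. The gradient of $\Phi_{\ba}$ is $O(Q)$ on $\cB$, so $\Phi_{\ba}$ varies by $O(Q^{-4})$ on each box. The weights $\vartheta(\bx)$ sum to $O(X^{n+1})$, so we may treat $\Phi_{\ba}$ as constant on each box.

The Siegel--Walfisz theorem \cite[Chapter 22]{d} gives, for any fixed $C>0$,
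\[\sum_{\substack{p\in I\\ p\equiv b\ (\mathrm{mod}\ q)}}\log p=\mathbf 1_{b\in U_q}\frac{\vol I}{\varphi(q)}+O_C(XL^{-C}),\]
uniformly over intervals $I\subset[0,X]$, moduli $q\le Q$ and residues $b$. Multiplying $n+1$ such estimates, we see that the prime vectors in $X\cC$ congruent to $\bb$ modulo $q$ have total weight
\[X^{n+1}\left(\mathbf 1_{\bb\in U_q^{n+1}}\frac{\vol\cC}{\varphi(q)^{n+1}}+O_C(L^{-C})\right).\]
There are at most $Q^{6(n+1)}$ pairs $(\cC,\bb)$. For $C$ large enough, the innermost sum in \eqref{expanded} is therefore
\[X^{n+1}\Bigg(\frac1{\varphi(q)^{n+1}}\sum_{\bb\in U_q^{n+1}}e\left(\frac{uf_{\ba}(\bb)}q\right)\int_{\cB}\Phi_{\ba}(\bz)\dd\bz+O(Q^{-4})\Bigg).\]
Now sum over the at most $Q^2$ fractions $u/q$, and use $X^{n+1}/T=QM$.
\end{proof}

\subsection{The singular series is seldom small}
Put $w=\lfloor L/(2\log L)\rfloor$ and $W=w!$, so that $W\le L^w\le A^{1/2}$. For $k\ge1$, let
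\begin{equation}\label{sigmadef}
\sigma(\ba;k)=\frac{k}{\varphi(k)^{n+1}}\,\#\{\bb\in U_k^{n+1}:f_{\ba}(\bb)\equiv0\ (\mathrm{mod}\ k)\}=\sum_{q\mid k}S_q(\ba).
\end{equation}
The second equality comes from detecting the congruence with additive characters and reducing the fractions to lowest terms.

\begin{lemma}\label{moments}
For $k\mid W$, the random variable $\sigma(\ba;k)$ has mean $1$ and variance $\sum_{q\mid k,\,q>1}\varphi(q)^{1-n}$. Moreover,
\[\Pr\left(|\mathfrak S(\ba)-\sigma(\ba;W)|>\delta^{8n}\right)\ll\delta.\]
\end{lemma}
\begin{proof}
Dividing $\bb$ by $b_0$ and absorbing $b_0^d$ into $u$, we have
\[S_q(\ba)=\frac1{\varphi(q)^n}\sum_{u,b_1,\dots,b_n\in U_q}e\left(\left\langle\ba,\frac uq\,\nu(1,b_1,\dots,b_n)\right\rangle\right).\]
The frequency $(u/q)\nu(1,b_1,\dots,b_n)\in\bT^N$ has $u/q$ and each $ub_i/q$ among its coordinates. So the $\varphi(q)^{n+1}$ frequencies are distinct, and each has order exactly $q$. Suppose that each of $q,q'$ divides $W$ or is at most $Q$. Their least common multiple is then at most $A$, and $\ba$ is uniform modulo it. Hence $\bE\,S_q(\ba)S_{q'}(\ba)$ equals $\varphi(q)^{1-n}$ if $q=q'$ and is zero otherwise. As $S_1=1$, the first assertion follows from \eqref{sigmadef}.

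The terms with $q\le w$ cancel in $\mathfrak S(\ba)-\sigma(\ba;W)$. Using $\varphi(q)\gg_\eps q^{1-\eps}$, we get
\[\bE\left(\mathfrak S(\ba)-\sigma(\ba;W)\right)^2\le\sum_{q>w}\varphi(q)^{1-n}\ll L^{2-n+1/100}\le\delta^{16n+1},\]
where the last step uses $n\ge3$. Chebyshev's inequality completes the proof.
\end{proof}

The next proof is a condensed form of the argument for \cite[Proposition 5.2]{bbs}, which was adapted to units in \cite[Section 4.1]{h2}. It uses Hensel's lemma: if $P\in\bZ[z]$ and $c\in\bZ$ satisfy $v_p(P(c))>2v_p(P'(c))$, then $P$ has a root in $c+p\bZ_p$.

\begin{lemma}\label{sigmasmall}
For all $\eta>0$ we have $\Pr(0<\sigma(\ba;W)<\eta)\ll\eta^{1/(8n)}$.
\end{lemma}
\begin{proof}
For $p^r\,\|\,W$, write $\sigma_p=\sigma(\ba;p^r)$. By the Chinese remainder theorem, the $\sigma_p$ are independent and their product is $\sigma(\ba;W)$. By Lemma \ref{moments},
\begin{equation}\label{localmoments}
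\bE\,\sigma_p=1,\qquad\bE(\sigma_p-1)^2\ll p^{-2}.
\end{equation}
We claim that, for every integer $k\ge0$,
\begin{equation}\label{tail}
\Pr(0<\sigma_p<p^{-2kn})\le p^{-k}.
\end{equation}
A single solution modulo $p^r$ gives $\sigma_p\ge p^{-rn}$, so we may assume that $r>2k>0$.

Call $\ba$ \emph{singular} if $f_{\ba},\partial_1f_{\ba},\dots,\partial_nf_{\ba}$ have a common zero $(1,b_1,\dots,b_n)$ modulo $p^k$. Once this point and the other coefficients are fixed, the $n+1$ congruences determine the coefficients of $z_0^{d-1}z_1,\dots,z_0^{d-1}z_n$, and then that of $z_0^d$, modulo $p^k$. So $\ba$ is singular with probability at most $p^{kn}p^{-k(n+1)}=p^{-k}$.

Suppose that $\ba$ is not singular and that $\sigma_p>0$. By homogeneity, there is $\bb\in\bZ^{n+1}$ with $b_0=1$, all coordinates prime to $p$, and $p^r\mid f_{\ba}(\bb)$. For some $i$ we have $p^k\nmid\partial_if_{\ba}(\bb)$. Every integer vector $\bc\equiv\bb\pmod{p^{2k}}$ then satisfies
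\[v_p(f_{\ba}(\bc))\ge2k>2v_p(\partial_if_{\ba}(\bc)).\]
By Hensel's lemma, we can turn $\bc$ into a zero in $(\bZ_p^\times)^{n+1}$ by changing only $c_i$. There are $p^{(r-2k)n}$ choices modulo $p^r$ for the other coordinates, so $\sigma_p\ge p^{-rn}p^{(r-2k)n}=p^{-2kn}$. This proves \eqref{tail}.

Put $\gamma=1/(8n)$. Let $Y_p=\sigma_p^{-\gamma}$ if $\sigma_p>0$, and $Y_p=0$ otherwise. For $t\ge1/2$, Taylor's theorem gives $t^{-\gamma}\le1-\gamma(t-1)+(t-1)^2$, and the right side is also positive for $0\le t<1/2$. By \eqref{localmoments}, the event $\sigma_p\ge1/2$ therefore contributes at most $1+O(p^{-2})$ to $\bE Y_p$.

The event $0<\sigma_p<1/2$ has probability $O(p^{-2})$, again by \eqref{localmoments}. Split it into the ranges $p^{-2(k+1)n}\le\sigma_p<p^{-2kn}$ with $k\ge0$. By \eqref{tail}, its contribution to $\bE Y_p$ is
\[\ll\sum_{k\ge0}p^{(k+1)/4}\min\{p^{-2},p^{-k}\}\ll p^{-5/4}.\]
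Hence $\bE\prod_{p\mid W}Y_p\le\prod_{p\mid W}(1+O(p^{-5/4}))\ll1$, and the lemma follows from Markov's inequality.
\end{proof}

\subsection{The singular integral is seldom small}
We say that $\ba\in\cZ$ is \emph{$\delta$-indefinite} if there are $\bu,\bv\in\cB$ with $f_{\ba}(\bu)\ge\delta A$ and $f_{\ba}(\bv)\le-\delta A$.

\begin{lemma}\label{real}
All but $O(\delta A^N)$ of the $\ba\in\cZ$ for which $f_{\ba}$ has a zero in $\cF$ are $\delta$-indefinite. If $\ba$ is $\delta$-indefinite, then $\mathfrak J(\ba)\gg\delta^{n+1}$.
\end{lemma}
\begin{proof}
If $f_{\ba}$ has a zero in $\cF$ and $\ba$ is not $\delta$-indefinite, then either $\max_{\cF}f_{\ba}$ or $\min_{\cF}f_{\ba}$ lies in $(-\delta A,\delta A)$. On $\cF$, the coefficient of $z_0^d$ enters $f_{\ba}$ as an additive constant. So for each of the $O(A^{N-1})$ choices of the other coefficients, it has $O(\delta A)$ possible values. This proves the first assertion.

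For the second, take $\bu,\bv$ as in the definition and let $\rho=c\delta$, where $c>0$ is a small constant. For $t\in[0,1]$ and $\by\in\cB$, the point
\[\bz(t,\by)=(1-\rho)\big((1-t)\bu+t\bv\big)+\rho\by\]
lies in $\cB$ by convexity. The gradient of $f_{\ba}$ is $O(A)$ on $\cB$, so for small enough $c$ we have $f_{\ba}(\bz(0,\by))>0>f_{\ba}(\bz(1,\by))$. For every $\by$, the function $t\mapsto f_{\ba}(\bz(t,\by))$ thus has a zero in $[0,1]$. Its derivative is $O(A)$, so its absolute value is at most $A/(2Q)$ on a subinterval of length $\gg1/Q$. On this subinterval, $\Phi_{\ba}(\bz(t,\by))\ge4/\pi^2$. For every $t$, the map $\by\mapsto\bz(t,\by)$ is injective with Jacobian $\rho^{n+1}$. As $\Phi_{\ba}\ge0$, we conclude that
\[\mathfrak J(\ba)\ge Q\rho^{n+1}\int_0^1\int_{\cB}\Phi_{\ba}(\bz(t,\by))\dd\by\dd t\gg\delta^{n+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{majorlarge}]
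Let $\cA_0$ be the set of $\delta$-indefinite $\ba\in\cZ$ with $\sigma(\ba;W)\ge2\delta^{8n}$. By Lemma \ref{moments} and \eqref{majorant}, all but $O(\delta A^N)$ of its elements satisfy $\mathfrak S(\ba)\ge\delta^{8n}$. For these, Lemmas \ref{majorarcs} and \ref{real} give
\[R^{\maj}(\ba;X)\gg M\delta^{9n+1}\ge ML^{-n/5}\]
for both values of $X$, and so $\ba\in\cA$. Thus $\#(\cA_0\setminus\cA)\ll\delta A^N$, and it is enough to prove (i) and (ii) with $\cA_0$ in place of $\cA$.

Every $\ba$ as in (i) has $\sigma(\ba;W)>0$. So (i) follows from \eqref{majorant}, Lemma \ref{sigmasmall} with $\eta=2\delta^{8n}$, and the first assertion of Lemma \ref{real}.

For (ii), write $\sigma=\sigma(\ba;W)$. Lemma \ref{moments} gives $\bE\,\sigma=1$ and $\bE\,\sigma^2\ll1$. By the Cauchy--Schwarz inequality,
\[\tfrac12\le\bE\left(\sigma\mathbf 1_{\sigma\ge1/2}\right)\ll\Pr(\sigma\ge1/2)^{1/2}.\]
Hence $\sigma\ge1/2$ on $\gg W^N$ residue classes modulo $W$. As $W\le A^{1/2}$, each class contains $\gg(A/W)^N$ vectors $\ba$ within $A/(8N)$, in the maximum norm, of the coefficient vector of $\frac A4z_0^d-\frac A2z_1^d$. Such vectors lie in $\cZ$ and satisfy
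\[f_{\ba}(1,0,\dots,0)\ge A/8,\qquad f_{\ba}(1,1,0,\dots,0)\le-A/8.\]
They therefore belong to $\cA_0$, and so $\#\cA_0\gg A^N$.
\end{proof}

\end{document}
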